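\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{ufbconj}{Uniform Boundedness Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Power sums and preperiodic points]{Power sums and preperiodic points
of polynomials over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a polynomial of degree $d\geq 2$ over a number field $K$,
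with $s$ primes of bad reduction. Benedetto proved in 2005 that $\phi$ has
$O(s\log s)$ preperiodic points in $K$. We reduce this bound to
$O(s(\log\log s)^{\kappa})$, where $\kappa$ depends only on $d$, and the
implied constant depends only on $d$ and $[K:\QQ]$. The result is
unconditional and effective, and it places no restriction on the
coefficients or the height of $\phi$. The proof studies power sums of
preperiodic points with small integer weights.
\end{abstract}

\maketitle

Let $K$ be a number field, let $\phi\in K[z]$ have degree $d\geq 2$, and
write $\phi^n$ for the $n$-fold composition of $\phi$ with itself. A point
of $\PP^1(K)$ is called \emph{preperiodic} if it has only finitely many
images under the maps $\phi^n$. For instance, $z^2-21/16$ fixes $7/4$ and
$-3/4$, and it interchanges $1/4$ and $-5/4$. These four numbers, their
negatives, and $\infty$ give nine preperiodic points in $\PP^1(\QQ)$.

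By a theorem of Northcott \cite{Nor}, $\phi$ has finitely many preperiodic
points in $\PP^1(K)$. Morton and Silverman \cite{MS} predicted much more.
For polynomials, their prediction reads as follows.

\begin{ufbconj}
The number of preperiodic points of $\phi$ in $\PP^1(K)$ has an upper bound
depending only on $d$ and $[K:\QQ]$.
\end{ufbconj}

Looper \cite{Loo} has deduced uniform boundedness for polynomials over a
fixed number field from a generalization of the $abc$ conjecture.
Zhang \cite{Zha} recently proved it unconditionally, again over a fixed
number field, for the family $z^d+c$ with $d\geq 4$. There are also uniform
bounds for one-parameter families over function fields \cite{DP,JX}.

For arbitrary polynomials over number fields, the known unconditional
bounds depend on $\phi$, usually through the number $s$ of its primes of
bad reduction. Call and Goldstine \cite{CG} gave a bound exponential in $s$
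for quadratic polynomials over $\QQ$. Benedetto \cite{Ben1} obtained
$O(s\log s)$ for all polynomials over all global fields. Yap \cite{Yap} has
since extended the bound $O(s\log s)$ to rational functions and to points
of small canonical height, with a constant depending only on $d$. As far as
we know, the order $s\log s$ has remained the best available for general
polynomials; see the summary in \cite[Section~1]{Zha}. We will prove the
following improvement.

\begin{mthm}
For every $d\geq 2$ there is a constant $\kappa=\kappa(d)$ such that a
polynomial of degree $d$ over a number field $K$, with $s$ bad primes, has
$$O\bigl(s(\log\log 16s)^{\kappa}\bigr)$$
preperiodic points in $\PP^1(K)$. The implied constant depends only on $d$
and $[K:\QQ]$.
\end{mthm}

Theorem~\ref{thm:global} gives the precise statement. It falls short of the
Conjecture, and of a bound linear in $s$, and it does not cover function
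fields; see the Remarks in Section~\ref{sect:global}.

The arguments of \cite{Ben1,Yap} apply the product formula to the
differences of preperiodic points. We apply it to the power sums
$$m_n(a)=\sum_{x\in X}a_x x^n,$$
where $X\subseteq K$ is the set of preperiodic points, and the weights
$a_x$ are small integers. Suppose that $m_0(a)=\cdots=m_{n-1}(a)=0$. At a
bad prime $v$, the filled Julia set is covered by nested families of disks.
The total weight in each disk, down to a depth of about $\log_d n$, is then
$v$-adically small. Being a small integer, it must be zero. Hence, if we
compute $m_n(a)$ as $\sum a_xF(x)$ for a monic polynomial $F$ of degree
$n$, only the oscillation of $F$ on small disks matters.

The key step is Lemma~\ref{lem:flat}, in which we make this oscillation
small by choosing the zeros of $F'$. We save a fixed amount each time two
consecutive base-$d$ digits of $(2d)!\,n$ differ. The product formula then
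forces $m_n(a)=0$, unless $n$ lies in a very thin set of exceptions. If
$\#X$ exceeds $s(\log\log s)^{\kappa}$, the pigeonhole principle disposes
of all exceptions up to a power of $\log s$, and it leaves a space of
weights of dimension greater than $\#X/2$. Finally, a version of the same
estimate for determinants shows that the remaining power sums have rank at
most $\#X/2$ on this space. That is impossible, since a Vandermonde matrix
is invertible.

We take from \cite{Ben1} the framework of filled Julia sets and their
radii, along with the estimates collected in Lemma~\ref{lem:ben}. The
nested disks are a non-archimedean form of the trees of DeMarco and
McMullen \cite{DM}, which Looper has used for related arithmetic purposes.
The pigeonhole argument for power sums is the classical one from the
Prouhet--Tarry--Escott problem \cite[Section~21.9]{HW}. Norms of
polynomials that depend on the digits of the degree occur in
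\cite[Section~4]{Ben1}, and also in approximation theory on Cantor sets
\cite{AG}.

Sections~\ref{sect:nota} and~\ref{sect:jul} contain notation and the facts
we need about filled Julia sets, and Section~\ref{sect:elem} contains two
elementary Lemmas. In Section~\ref{sect:poly} we construct the auxiliary
polynomials. We use them in Section~\ref{sect:det} to bound determinants of
power sums at a single prime. In Section~\ref{sect:global} we state and
prove Theorem~\ref{thm:global}.

\section{Number Fields and Local Fields}
\label{sect:nota}

\subsection{Absolute values}
Throughout, $K$ is a number field of degree $D$, and $M_K$ is its set of
primes, including the archimedean ones. We normalize $|\cdot|_v$ to extend
the usual real or $p$-adic absolute value on $\QQ$. In the latter case we
write $p=p_v$. Let $\ell_v$ be the local degree at $v$, so that
$$\sum_{v\in M_K}\ell_v\log|x|_v=0\qquad\text{for all }x\in K^\times.$$
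The $\ell_v$ above any one prime of $\QQ$ add up to $D$. Put $\eps_v=1$ if
$v$ is archimedean, and $\eps_v=0$ otherwise. Let $\Cv$ be the completed
algebraic closure of the completion of $K$ at $v$.

\subsection{Disks}
Let $v$ be non-archimedean. We write $\Dbar(y,t)$ for the closed disk in
$\Cv$ of center $y$ and radius $t$. For a closed disk $B$, we write
$\rad B$ for its radius and $\|\cdot\|_B$ for the supremum norm on $B$.
This norm is multiplicative, and for any $y\in B$,
$$\Bigl\|\sum_k q_k(z-y)^k\Bigr\|_B=\max_k|q_k|_v(\rad B)^k .$$

Suppose that $\rad B\in|\Cv^\times|_v$. The \emph{residue classes} of $B$
are the open disks of radius $\rad B$ inside $B$. The preimage of $B$ under
a nonconstant polynomial $P$ is a finite disjoint union of closed disks
with radii in $|\Cv^\times|_v$. Each of them maps onto $B$ with some
degree, and these degrees add up to $\deg P$. See
\cite[Chapter~3]{Ben2} for these facts.

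\section{Bad Reduction and Filled Julia Sets}
\label{sect:jul}

Fix $\phi\in K[z]$ of degree $d\geq 2$, with lead coefficient $u$. As in
\cite{Ben1}, a prime is \emph{bad} if it is archimedean or if $\phi$ does
not have potentially good reduction there.

\begin{defin}
The \emph{filled Julia set} $\calK_v$ consists of the points of $\Cv$ with
bounded orbit under $\phi$. If $r'_v$ is the radius of the smallest disk
containing $\calK_v$, we set
$$r_v=|u|_v^{1/(d-1)}r'_v\qquad\text{and}\qquad g_v=\log r_v .$$
\end{defin}

We have $\phi^{-1}(\calK_v)=\calK_v$, and $\calK_v$ contains every
preperiodic point other than $\infty$. The next Lemma summarizes what we
need from \cite{Ben1}.

\begin{lemma}[Benedetto]
\label{lem:ben}
There is a constant $C=C(d)$ such that the following hold for every
$v\in M_K$.
\begin{enumerate}
\item[a.] The smallest disk containing $\calK_v$ is closed, its radius lies
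in $|\Cv^\times|_v$, and $g_v\geq 0$. A non-archimedean $v$ is bad if and
only if $g_v>0$. In that case the preimage of this disk under $\phi$ is a
disjoint union of at least two closed disks inside it.
\item[b.] If $v$ is non-archimedean and bad, and
$\calK_v\cap K\neq\emptyset$, then $\ell_vg_v\geq d^{-2}\log p_v$.
\item[c.] For any $M\geq 2$ distinct points $x_1,\dots,x_M\in\calK_v$,
$$\sum_{i\neq j}\log\bigl(|u|_v^{1/(d-1)}|x_i-x_j|_v\bigr)
\leq C(g_v+\eps_v)M\log M .$$
\item[d.] Suppose that $v$ is non-archimedean and bad, or that $v$ is
archimedean and $g_v\geq C$. Then $\calK_v$ is a union of two sets such
that, whenever all the $x_i$ lie in the same set, we may subtract
$g_vM^2/C$ from the bound in part~{\rm (c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the numbering of the June 2005 arXiv version of \cite{Ben1}.
Part~(a) is contained in Lemmas~2.5 and~2.7 there, and part~(b) in
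Lemma~2.8. Part~(c) follows from Lemmas~4.1 and~3.4.a by taking logarithms.
Part~(d) follows in the same way from Lemmas~5.1, 6.3, and~3.4.b--c.
\end{proof}

Choose $\alpha\in\Cv$ with $\alpha^{d-1}=u$, and a fixed point $z_0\in\Cv$
of $\phi$. We call $\alpha(z-z_0)$ a \emph{normalized coordinate} at $v$.
In this coordinate $\phi$ is monic, $\phi(0)=0$, and the smallest disk
containing $\calK_v$ has radius $r_v$.

\begin{defin}
A bad prime $v$ is \emph{tame} if it is non-archimedean and $p_v>d$.
For such $v$, let $U_0$ be the smallest disk containing $\calK_v$. The
disks that make up $\phi^{-i}(U_0)$ are the \emph{disks of level $i$}. If
$B$ has level $i$, then $\delta(B)$ denotes the degree of
$\phi^i:B\to U_0$.
\end{defin}

The disks of each level cover $\calK_v$. By Lemma~\ref{lem:ben}.a, each
disk of level $i+1$ is properly contained in a disk of level $i$. We call
the smaller disk a \emph{child} of the larger. Each child of $B$ lies in a
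single residue class of $B$.

In a normalized coordinate, $U_0=\Dbar(0,r_v)$, and every iterate of $\phi$
is monic with all its zeros in $\calK_v$. Thus, for $B$ of level $i\leq m$,
\begin{equation}
\label{eq:iter}
\log\|\phi^m\|_B=\log\|\phi^{m-i}\|_{U_0}=d^{m-i}g_v .
\end{equation}

The degrees $\delta(B)$ may be unbounded if $\calK_v$ contains a critical
point. The following Lemma compensates for this.

\begin{lemma}
\label{lem:branch}
Let $v$ be tame, and let $B$ be a disk of level $i$. For each residue class
$R$ of $B$ containing a child of $B$, let $k(R)$ be the sum of $\delta(B')$
over the children $B'\subseteq R$. Then $k(R)\leq 2d$ for at least
$\delta(B)/2$ of these classes.
\end{lemma}

\begin{proof}
Put $\delta=\delta(B)$. It is a product of integers between $1$ and $d$, so
it is prime to $p_v$. Identify $B$ and $U_0$ with the closed unit disk by
affine maps. Then $\phi^i:B\to U_0$ reduces to a polynomial of degree
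$\delta$ over the residue field, whose derivative has degree $\delta-1$.
Hence any two distinct values have together at least
$2\delta-(\delta-1)=\delta+1$ distinct preimages.

By minimality of $U_0$, at least two of its residue classes meet $\calK_v$.
Therefore at least $\delta+1$ residue classes of $B$ meet $\calK_v$, and
each of them contains a child of $B$. Counting the preimages in $B$ of a
point of $U_0$ under $\phi^{i+1}$ gives $\sum_R k(R)=d\delta$. Thus fewer
than $\delta/2$ classes have $k(R)>2d$.
\end{proof}

\section{Elementary Computations}
\label{sect:elem}

For the rest of the paper we set
$$L=(2d)!\qquad\text{and}\qquad\gamma=\frac{1}{8d^2L}.$$

\begin{defin}
Given an integer $n\geq 1$, write $Ln=\sum_{i\geq 0}c_id^i$ in base $d$. An
index $i$ is \emph{active} for $n$ if $i\geq 1$ and $c_i\neq c_{i-1}$. We
denote the number of active indices by $\omega(n)$.
\end{defin}

\begin{lemma}
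\label{lem:digits}
Let $n,j\geq 1$ and $i,w\geq 0$ be integers.
\begin{enumerate}
\item[a.] If $i$ is active for $n$, then for $k=1,\dots,2d$ the distance
from $kn/d^{i+1}$ to $\ZZ$ is at least $8\gamma$.
\item[b.] At most $Lnd^{1-i}$ of the active indices for $n$ are $\geq i$.
\item[c.] The number of $n\leq d^j$ with $\omega(n)\leq w$ is
$O_{d,w}(j^w)$.
\item[d.] There is a constant $\beta=\beta(d)>0$ such that the number of
$n\leq d^j$ with $\omega(n)\leq\beta j$ is $O_d(d^{j/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is active, then $1\leq c_id+c_{i-1}\leq d^2-2$, so $Ln/d^{i+1}$ is
at distance at least $d^{-2}$ from $\ZZ$. Since $k$ divides $L$, part~(a)
follows.

If $t\geq 1$ active indices are $\geq i$, then the largest is at least
$i+t-1$. Hence $Ln\geq d^{i+t-2}\geq td^{i-1}$, which is part~(b).

Let $m=j+\lfloor\log_dL\rfloor+1$, so that $Ln<d^m$ for $n\leq d^j$.
Reading digits from the top down, we see that exactly
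$\binom mk(d-1)^k$ integers in $[0,d^m)$ have $k$ changes of digit. This
gives part~(c). For any $x\in(0,1)$, it also bounds the number in part~(d)
by $x^{-\beta j}(1+(d-1)x)^m$. Now choose $x$, and then $\beta$, so that
$1+(d-1)x=x^{-\beta}=d^{1/4}$.
\end{proof}

\begin{lemma}
\label{lem:growth}
Let $A\geq 1$, and let $J\geq 2A$ be an integer. Let $(\sigma_j)_{j\geq J}$
be nonnegative real numbers with $\sigma_J=0$ and
$$\sigma_j-\sigma_{j-1}\leq\frac{A}{j}\sigma_j+Ad^{-j/2}
\qquad\text{for all }j>J.$$
Then $\sigma_j\leq 3Aj^{2A}d^{-J/2}$ for all $j\geq J$.
\end{lemma}

\begin{proof}
Since $A/j\leq 1/2$, we have
$\sigma_j\leq(1+2A/j)(\sigma_{j-1}+Ad^{-j/2})$. Iterate this inequality,
and use $\prod_{J<i\leq j}(1+2A/i)\leq j^{2A}$ and
$\sum_{i>J}d^{-i/2}\leq 3d^{-J/2}$.
\end{proof}

\section{Auxiliary Polynomials at a Tame Prime}
\label{sect:poly}

In this section $v$ is a tame bad prime. We work in a normalized
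coordinate, and we abbreviate $r=r_v$ and $g=g_v$. First we approximate the
characteristic function $1_B$ of a disk.

\begin{lemma}
\label{lem:indic}
Let $B$ be a disk of level $i$, and let $k\geq 1$ be an integer. There is a
polynomial $P\in\Cv[z]$ of degree less than $kd^{i+1}$ such that
$$|P(x)-1_B(x)|_v\leq r^{-k}\qquad\text{for all }x\in\calK_v.$$
\end{lemma}

\begin{proof}
Let $G(z)=(\phi^{i+1}(z))^k$. Then $\|G\|_B=r^{dk}$ by \eqref{eq:iter},
while $|G|_v\leq r^k$ on $\calK_v$. It therefore suffices to find $P$ with
$\deg P<\deg G$ and $|P-1_B|_v\leq|G|_v/\|G\|_B$ everywhere.

Factor $G=G_1G_2$, where $G_1$ is monic with all its zeros in $B$, and
$G_2$ has no zeros in $B$. Then $1/G_2$ is a convergent power series on
$B$, of norm $1/\|G_2\|_B$. Weierstrass division
\cite[Section~5.2.1]{BGR} gives
$$1/G_2=qG_1+P_0,$$
where $q$ is a convergent power series on $B$, $P_0$ is a polynomial of
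degree less than $\deg G_1$, and both $qG_1$ and $P_0$ have norm at most
$1/\|G_2\|_B$. Let $P=P_0G_2$.

On $B$ we have $P-1=-qG$ and $\|q\|_B\leq 1/\|G\|_B$, as required. If
$x\notin B$ is at distance $t\rad B$ from $B$, then $t>1$ and
$$|P_0(x)|_v\leq\|P_0\|_B\,t^{\deg G_1},\qquad
|G_1(x)|_v=\|G_1\|_B\,t^{\deg G_1}.$$
Hence $|P(x)/G(x)|_v=|P_0(x)/G_1(x)|_v\leq 1/\|G\|_B$.
\end{proof}

Next we construct monic polynomials that oscillate very little on small
disks. Their values on different disks may be very far apart.

\begin{lemma}
\label{lem:flat}
Let $n\geq 1$ and $m\geq 0$ be integers. There is a monic polynomial
$F\in\Cv[z]$ of degree $n$ such that, for every disk $B$ of level $i\leq m$
and all $x,y\in B$,
$$|F(x)-F(y)|_v\leq n\exp\bigl(2nd^{-i}g-\gamma\,\omega(n)g\bigr).$$
\end{lemma}

\begin{proof}
If $Q$ is monic with all its zeros in $U_0$, let $Z_Q(E)$ be the number of
its zeros in a set $E$, counted with multiplicity. For a closed disk
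$B\subseteq U_0$ and $y\in B$, we have
\begin{equation}
\label{eq:jensen}
\log\|Q\|_B=g\deg Q-\int_{\rad B}^{r}Z_Q\bigl(\Dbar(y,t)\bigr)\frac{dt}{t},
\end{equation}
as one checks on linear factors.

Let $\mu=d^{-m}Z_{\phi^m}$. This is a probability measure, and a disk $B$
of level $i\leq m$ has $\mu(B)=\delta(B)d^{-i}$. If $i<m$, then all of this
mass lies in the children of $B$. Moreover, for a child $B'$ and
$y\in B'$, equations \eqref{eq:iter} and \eqref{eq:jensen} give
\begin{equation}
\label{eq:shell}
\int_{\rad B'}^{\rad B}\mu\bigl(\Dbar(y,t)\bigr)\frac{dt}{t}
=(d^{-i}-d^{-i-1})g .
\end{equation}

Put $\tau_i=n+2\gamma d^i$ if $i$ is active for $n$, and $\tau_i=n$
otherwise. For $x>0$, let $\langle x\rangle=\lceil x\rceil-1$ be the
largest integer strictly less than $x$. Note that
\begin{equation}
\label{eq:super}
\langle x\rangle+\langle x'\rangle\leq\langle x+x'\rangle .
\end{equation}
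For $i<m$, say that a closed disk $E$ has \emph{type $i$} if
$B'\subseteq E\subsetneq B$ for some disk $B$ of level $i$ and some child
$B'$ of $B$.

\smallskip
\noindent{\bf Claim.}
\emph{Each disk $B$ of level $i\leq m$ contains a multiset of exactly
$\langle n\mu(B)\rangle$ points such that, for $i\leq j<m$, every disk
$E\subseteq B$ of type $j$ contains at least $\langle\tau_j\mu(E)\rangle$
of them.}

\smallskip
We use descending induction on $i$. For $i=m$, any points will do. For
$i<m$, begin with the union of the multisets already chosen in the children
of $B$. From now on we only add points, so the conditions for $j>i$ remain
true.

Define a \emph{cluster} to be the union of the children of $B$ contained in
some disk $E\subseteq B$ of type $i$. It has the same measure as $E$. There
are finitely many clusters, and any two are nested or disjoint. The minimal
ones are the children, and the maximal ones correspond to the residue
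classes $R$ of Lemma~\ref{lem:branch}. Go through the clusters in an order
compatible with inclusion, smallest first. Add points to each cluster $Y$
until it contains exactly $\langle\tau_i\mu(Y)\rangle$ points. Because
$\tau_i\geq n$, and by \eqref{eq:super}, no cluster has too many points
when its turn comes. The conditions for $j=i$ now hold, and we have used
$\sum_R\langle\tau_i\mu(R)\rangle$ points.

It remains to show that this total is less than $n\mu(B)$, for we can then
add further points to reach $\langle n\mu(B)\rangle$. This is clear if $i$
is not active. Suppose that $i$ is active and that $k(R)\leq 2d$. Then
$$\tau_i\mu(R)=\frac{k(R)n}{d^{i+1}}+\frac{2\gamma k(R)}{d}.$$
By Lemma~\ref{lem:digits}.a, the first term has fractional part in
$[8\gamma,1-8\gamma]$. The second term lies in $(0,4\gamma]$. Hence
$\langle\tau_i\mu(R)\rangle\leq\tau_i\mu(R)-8\gamma$. By
Lemma~\ref{lem:branch}, there are at least $\delta(B)/2$ such classes, and
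so
$$\sum_R\langle\tau_i\mu(R)\rangle\leq\tau_i\mu(B)-4\gamma\delta(B)
=n\mu(B)-2\gamma\delta(B).$$
This proves the Claim.

\smallskip
Apply the Claim to $U_0$, and let $Q$ be the monic polynomial of degree
$n-1$ with the resulting multiset of zeros. Then
$Z_Q(E)+1\geq\tau_j\mu(E)$ for every disk $E$ of type $j$. Let $B$ have
level $i\leq m$, and let $y\in B$. By \eqref{eq:jensen} and
\eqref{eq:shell},
\begin{align*}
\log\bigl(\|Q\|_B\rad B\bigr)
&=ng-\int_{\rad B}^r\Bigl(Z_Q\bigl(\Dbar(y,t)\bigr)+1\Bigr)\frac{dt}{t}\\
&\leq ng-g\sum_{j<i}\tau_j(d^{-j}-d^{-j-1})\\
&\leq nd^{-i}g-\gamma g\cdot\#\{j<i: j\text{ is active}\}\\
&\leq 2nd^{-i}g-\gamma\,\omega(n)g .
\end{align*}
The last step uses Lemma~\ref{lem:digits}.b and $\gamma Ld\leq 1$.

Let $F$ be an antiderivative of $nQ$; it is monic of degree $n$. Writing
$Q=\sum_k q_k(z-y)^k$, we have
$$F(x)-F(y)=\sum_{k=0}^{n-1}\frac{n}{k+1}\,q_k(x-y)^{k+1}.$$
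Since $|n/(k+1)|_v\leq n$, this has absolute value at most
$n\|Q\|_B\rad B$ for $x\in B$.
\end{proof}

\section{Determinants of Power Sums}
\label{sect:det}

Let $X\subseteq K$ be a set of $N\geq 2$ preperiodic points of $\phi$. Let
$H\geq 2$ be an integer, and put $\lambda=\log(N^2H)$. For $a\in K^X$, a
set $Y\subseteq\Cv$, and a polynomial $F$, write
$$a(Y)=\sum_{x\in X\cap Y}a_x,\qquad a[F]=\sum_{x\in X}a_xF(x),\qquad
m_n(a)=a[z^n].$$

\begin{defin}
A \emph{weight vector} is a vector $a\in\ZZ^X$ with $m_0(a)=0$ and with all
entries in $[-H,H]$. Let $W\subseteq K^X$ be a subspace spanned by weight
vectors. Let $\Omega$ be the set of $n\geq 1$ such that $m_n|_W$ is not a
linear combination of $m_0|_W,\dots,m_{n-1}|_W$. For $j\geq 0$, set
$$\Omega_j=\Omega\cap[1,d^j],\qquad\rho_j=\#\Omega_j,\qquad
S_j=\sum_{i=0}^jd^{j-i}\rho_i .$$
\end{defin}

Thus $\rho_j$ is the dimension of the span of the forms $m_n|_W$ with
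$n\leq d^j$. Since the Vandermonde matrix of $X$ is invertible,
\begin{equation}
\label{eq:vand}
\Omega\subseteq[1,N-1]\qquad\text{and}\qquad\#\Omega=\dim W .
\end{equation}

For the rest of this section, fix $W$ and $j$ with $\rho=\rho_j\geq 1$.
Choose weight vectors $a_1,\dots,a_\rho\in W$ such that
$$\Delta=\det\bigl(m_n(a_k)\bigr)_{1\leq k\leq\rho,\ n\in\Omega_j}\neq 0 .$$
Let $\nu$ be the sum of the elements of $\Omega_j$, and put
$\|\Delta\|_v=|u|_v^{\nu/(d-1)}|\Delta|_v$. By the product formula,
\begin{equation}
\label{eq:prod}
\sum_{v\in M_K}\ell_v\log\|\Delta\|_v=0 .
\end{equation}

By the definition of $\Omega$, adding terms of lower degree to $z^n$ only
adds a combination of earlier columns to column $n$. Consequently, if for
each $n\in\Omega_j$ the polynomial $F_n$ is monic of degree $n$ in a
normalized coordinate at $v$, then
\begin{equation}
\label{eq:monic}
\|\Delta\|_v=\bigl|\det\bigl(a_k[F_n]\bigr)\bigr|_v .
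\end{equation}
We are free to choose different polynomials $F_n$ at different primes. At
the primes that are not tame bad primes, those of
\cite[Lemma~4.1]{Ben1} will suffice.

\begin{lemma}
\label{lem:crude}
For every $v\in M_K$,
$$\log\|\Delta\|_v\leq\rho\bigl(\eps_v\lambda+(d-1)(1+\log_dN)g_v\bigr).$$
\end{lemma}

\begin{proof}
In a normalized coordinate, let $y$ be a center of the smallest disk
containing $\calK_v$. If $n=\sum c_id^i$ in base $d$, take
$F_n=\prod_i(\phi^i(z)-y)^{c_i}$. Since $n<N$, we have
$\log|F_n|_v\leq(d-1)(1+\log_dN)g_v$ on $\calK_v$. Now expand
\eqref{eq:monic}. At an archimedean prime, the triangle inequality costs a
factor of at most $\rho!\,(NH)^\rho\leq\exp(\rho\lambda)$.
\end{proof}

Now let $v$ be a tame bad prime. Let $\Gamma_i$ be the integer matrix
$(a_k(B))$, with a row for each $k\leq\rho$ and a column for each disk $B$
of level $i$. Call an integer $e\geq 0$ \emph{admissible} at $v$ if
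$$\operatorname{rank}\Gamma_i\leq 2\rho_{i+e+1}\qquad\text{for all }i\geq 0 .$$
The next Lemma is where the smallness of the weights is used.

\begin{lemma}
\label{lem:adm}
Let $v$ be a tame bad prime.
\begin{enumerate}
\item[a.] If $d^eg_v\geq 2\lambda$, then $e$ is admissible.
\item[b.] If $\dim W=1$, and $|a_1(B)|<p_v$ for all disks $B$ of all
levels, then $0$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $B$ of level $i$, Lemma~\ref{lem:indic} gives a polynomial $P_B$
of degree less than $d^{i+e+1}$ that is within $\exp(-d^eg_v)$ of $1_B$ on
$X$. Thus $\Gamma_i=\Gamma'+\Gamma''$, where $\Gamma'=(a_k[P_B])$ has rank
at most $\rho'=\rho_{i+e+1}$. The entries of $\Gamma'$ have $v$-adic
absolute value at most $1$, and those of $\Gamma''$ at most
$\exp(-d^eg_v)$.

For part~(a), let $t=\operatorname{rank}\Gamma_i$; we may assume that
$t>\rho'$. A nonzero $t\times t$ minor of $\Gamma_i$ is an integer of size
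at most $t!\,(NH)^t\leq\exp(t\lambda)$. Its $v$-adic absolute value is
therefore at least $\exp(-t\lambda)$. Expand this minor by linearity in the
columns. A nonzero term takes at most $\rho'$ columns from $\Gamma'$, so
its $v$-adic absolute value is at most $\exp(-2\lambda(t-\rho'))$. Hence
$2(t-\rho')\leq t$, as desired.

For part~(b), take $e=0$. The matrix $\Gamma_i$ has a single row, so we may
assume that $\rho'=0$. Then $\Gamma'=0$, and every $a_1(B)$ is divisible by
$p_v$. By hypothesis, $\Gamma_i=0$.
\end{proof}

\begin{lemma}
\label{lem:tame}
Let $v$ be a tame bad prime, and let $e$ be admissible at $v$. Then
$$\log\|\Delta\|_v\leq\rho\log(\max\Omega_j)+6d^{e+2}g_vS_j
-\gamma g_v\sum_{n\in\Omega_j}\omega(n).$$
\end{lemma}

\begin{proof}
Let $m=\max\{0,j-e-1\}$. For each $n\in\Omega_j$, take $F_n$ from
Lemma~\ref{lem:flat} with this $m$. Choose a point $y_B$ in each disk $B$
of level at most $m$. Write $B^+$ for the disk of which $B$ is a child, and
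$B(x)$ for the disk of level $m$ containing $x\in X$. Since $a_k(U_0)=0$,
telescoping gives
\begin{align*}
a_k[F_n]={}&\sum_{i=1}^m\ \sum_{B\text{ of level }i}
a_k(B)\bigl(F_n(y_B)-F_n(y_{B^+})\bigr)\\
&+\sum_{x\in X}(a_k)_x\bigl(F_n(x)-F_n(y_{B(x)})\bigr).
\end{align*}
Accordingly, the matrix in \eqref{eq:monic} is a sum
$M_1+\dots+M_m+M_{m+1}$. By Lemma~\ref{lem:flat}, the entries in column $n$
of $M_i$ have absolute value at most
$$n\exp\bigl(2d^{j-i+1}g_v-\gamma\,\omega(n)g_v\bigr).$$

For $i\leq m$, the columns of $M_i$ lie in the column span of $\Gamma_i$.
When we expand the determinant by linearity in the columns, a nonzero term
therefore takes at most $2\rho_{i+e+1}$ columns from $M_i$. It takes at
most $\rho$ columns from $M_{m+1}$. Hence
\begin{align*}
\log\|\Delta\|_v\leq{}&\rho\log(\max\Omega_j)
-\gamma g_v\sum_{n\in\Omega_j}\omega(n)\\
&+2g_v\Bigl(d^{j-m}\rho+2\sum_{i=1}^md^{j-i+1}\rho_{i+e+1}\Bigr).
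\end{align*}
Here $d^{j-m}\rho\leq d^{e+1}S_j$. In the last sum we have $i+e+1\leq j$,
so that sum is at most $d^{e+2}S_j$. The Lemma follows.
\end{proof}

\section{The Global Bound}
\label{sect:global}

We can now give the precise form of our result. The Main Theorem follows
from it, since \cite[Theorem~7.1]{Ben1} gives a bound depending only on $d$
and $D$ when $s<s_0$.

\begin{thm}
\label{thm:global}
Let $d\geq 2$ and $D\geq 1$, and put $\kappa=700\,d^5(2d)!$. There is an
effectively computable $s_0=s_0(d,D)$ with the following property. Let $K$
be a number field of degree $D$, and let $\phi\in K[z]$ have degree $d$.
Let $s$ be the number of bad primes of $\phi$, counting the archimedean
ones. If $s\geq s_0$, then $\phi$ has at most
$$s(\log\log s)^{\kappa}$$
preperiodic points in $\PP^1(K)$.
\end{thm}

\begin{proof}
All implied constants below depend only on $d$ and $D$, and they are
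effective. We assume throughout that $s$ is large in terms of $d$ and $D$.
Let $X$ be the finite set of preperiodic points of $\phi$ in $K$, and let
$N=\#X$. We may assume that $N\geq s$. Let $T$ be the set of tame bad
primes, so that $\sum_{v\in T}\ell_v\leq Ds$. Define
$$h=\sum_{v\in M_K}\ell_vg_v,\qquad
H=\Bigl\lceil\exp\frac{h}{10Ds}\Bigr\rceil,\qquad\lambda=\log(N^2H).$$

\medskip
\noindent{\bf Step 1. Only the tame primes matter.}
At most $D+D\sqrt s$ primes are archimedean or have $p_v\leq\sqrt s$. Thus
at least $s/2$ bad primes have $p_v>\sqrt s$, and Lemma~\ref{lem:ben}.b
gives
\begin{equation}
\label{eq:hlow}
h\geq\frac{s\log s}{4d^2}.
\end{equation}

Let $w$ be a prime to which Lemma~\ref{lem:ben}.d applies, and choose
$M=\lceil N/2\rceil$ points of $X$ in one of its two sets. By the product
formula and Lemma~\ref{lem:ben}.c--d,
$$0\leq C(h+D)M\log M-\ell_wg_wM^2/C.$$
It follows that every $w\in M_K$ satisfies
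\begin{equation}
\label{eq:oneprime}
\ell_wg_w=O\Bigl(1+\frac{h\log N}{N}\Bigr).
\end{equation}
Summing over the bad primes and using \eqref{eq:hlow}, we recover
Benedetto's bound $N=O(s\log N)$. In particular, $N\leq s^{1.1}$, and
therefore
\begin{equation}
\label{eq:lambda}
\lambda\leq 2.5\log s+\frac{h}{10Ds}=O(h/s).
\end{equation}

At most $dD$ bad primes lie outside $T$. By \eqref{eq:hlow} and
\eqref{eq:oneprime}, they contribute $O(h(\log s)/s)$ to $h$. Together with
\eqref{eq:lambda}, this shows that
\begin{equation}
\label{eq:nontame}
\sum_{v\in T}\ell_vg_v\geq\frac h2,\qquad
\sum_{v\notin T}\ell_v\bigl(\eps_v\lambda+(d-1)(1+\log_dN)g_v\bigr)\leq h .
\end{equation}

Now let $W$, $j$, and $\Delta$ be as in Section~\ref{sect:det}, and let
$e_v$ be admissible at $v$ for each $v\in T$. Insert Lemma~\ref{lem:tame}
for $v\in T$, and Lemma~\ref{lem:crude} for $v\notin T$, into
\eqref{eq:prod}. By \eqref{eq:nontame}, we obtain
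\begin{equation}
\label{eq:master}
\frac{\gamma h}{2}\sum_{n\in\Omega_j}\omega(n)\leq
\rho_j\bigl(h+Ds\log(\max\Omega_j)\bigr)
+6d^2S_j\sum_{v\in T}\ell_vd^{e_v}g_v .
\end{equation}

\medskip
\noindent{\bf Step 2. A space on which the first power sums vanish is
small.}
Let $W$ be any subspace of $K^X$ spanned by weight vectors. For $v\in T$,
let $e_v\geq 0$ be the least integer with $d^{e_v}g_v\geq 2\lambda$. It is
admissible by Lemma~\ref{lem:adm}.a, and
\begin{equation}
\label{eq:ev}
d^{e_v}g_v\leq g_v+2d\lambda .
\end{equation}
By \eqref{eq:lambda}, the last sum in \eqref{eq:master} is $O(h)$. So is
$Ds\log(\max\Omega_j)$, because $\max\Omega_j<N$. Since $\rho_j\leq S_j$,
we conclude that
$$\sum_{n\in\Omega_j}\omega(n)=O(S_j).$$
This also holds trivially if $\rho_j=0$. By Lemma~\ref{lem:digits}.d, all
but $O(d^{j/2})$ terms on the left exceed $\beta j$. Hence there is a
constant $A=A(d,D)\geq 1$ such that
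\begin{equation}
\label{eq:rec}
\rho_j\leq\frac AjS_j+Ad^{j/2}\qquad\text{for all }j\geq 1 .
\end{equation}

Set $J=\lceil 6A\log_d\log s\rceil$. We claim that
\begin{equation}
\label{eq:half}
\text{if $m_n|_W=0$ for all $n\leq d^J$, then $\dim W\leq N/2$.}
\end{equation}
Indeed, let $\sigma_j=d^{-j}S_j$. Then $\sigma_J=0$ and
$\sigma_j-\sigma_{j-1}=d^{-j}\rho_j$, so \eqref{eq:rec} allows us to apply
Lemma~\ref{lem:growth}. Take $j=\lceil\log_dN\rceil$, which lies between
$J$ and $2\log s$. By \eqref{eq:vand},
$$\dim W=\rho_j\leq d^j\sigma_j\leq dN\cdot 3A(2\log s)^{2A}(\log s)^{-3A}
\leq N/2 .$$

\medskip
\noindent{\bf Step 3. The first nonzero power sum.}
Call a weight vector $a$ \emph{balanced} if $|a(B)|\leq s^{0.6}H$ for every
$v\in T$ and every disk $B$ of every level at $v$. Suppose that $a$ is
balanced, and that for some $n\leq d^J$,
\begin{equation}
\label{eq:first}
m_0(a)=\dots=m_{n-1}(a)=0\neq m_n(a).
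\end{equation}
Apply Section~\ref{sect:det} to $W=Ka$ and $a_1=a$, with $j$ the least
integer such that $d^j\geq n$. Then $\Omega_j=\{n\}$, $\rho_j=S_j=1$, and
$\Delta=m_n(a)$.

By Lemma~\ref{lem:adm}.b, we may take $e_v=0$ whenever $p_v>s^{0.6}H$. On
the set $T'$ of remaining primes of $T$, take $e_v$ as in Step~2. We claim
that
\begin{equation}
\label{eq:seven}
\sum_{v\in T}\ell_vd^{e_v}g_v\leq h+2d\lambda\sum_{v\in T'}\ell_v\leq 7dh .
\end{equation}
The first inequality comes from \eqref{eq:ev}. If $h\geq Ds\log s$, the
second holds because $Ds\lambda\leq 2.6h$, by \eqref{eq:lambda}. Otherwise
$H\leq 2s^{0.1}$ and $\lambda\leq 3\log s$. In that case
$\sum_{v\in T'}\ell_v\leq 2Ds^{0.7}$, and the second inequality follows
from \eqref{eq:hlow}.

Since $\log n=O(\log\log s)$, we also have $Ds\log n\leq h$. Thus the right
side of \eqref{eq:master} is at most $(2+42d^3)h\leq 43d^3h$, and so
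\begin{equation}
\label{eq:exc}
\omega(n)\leq\kappa_0,\qquad\text{where }\kappa_0=86d^3/\gamma=688\,d^5L .
\end{equation}

The same estimates limit the size of $m_n(a)$. Let
$\theta_v=\log n+6d^{e_v+2}g_v$ for $v\in T$. For $v\notin T$, let
$\theta_v$ be the bound of Lemma~\ref{lem:crude} with $\rho=1$. These
numbers do not depend on $a$, and they satisfy
$$\log\|\Delta\|_v\leq\theta_v\qquad\text{and}\qquad
\sum_v\ell_v\theta_v\leq 43d^3h.$$
Fix an archimedean prime $w$. By \eqref{eq:prod}, we get
$\theta_w-43d^3h\leq\log\|\Delta\|_w\leq\theta_w$. In other words, there is
a number $R_n>0$, independent of $a$, such that
\begin{equation}
\label{eq:sep}
R_n\exp(-43d^3h)\leq|m_n(a)|_w\leq R_n .
\end{equation}

\medskip
\noindent{\bf Step 4. A large space on which the first power sums vanish.}
Choose $b\in\{0,\dots,H-1\}^X$ uniformly at random. Hoeffding's inequality
\cite{Hoe} states that a sum of at most $N$ independent random variables
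with values in $[0,H]$ differs from its mean by more than $t$ with
probability at most $2\exp(-2t^2/(NH^2))$. For a given $Y\subseteq X$, the
probability that $b(Y)$ differs from its mean by more than $s^{0.6}H/2$ is
therefore at most $2\exp(-s^{0.1}/2)$.

For each $v\in T$, the disks of all levels cut out at most $2N$ distinct
subsets of $X$, since any two disks are nested or disjoint. Hence at least
half of the vectors $b$ are within $s^{0.6}H/2$ of the mean on all of these
subsets, for all $v\in T$ at once. Among those vectors, there is a set
$\calB_0$ of size at least $H^N/(2NH)$ on which $m_0$ is constant. The
difference of any two elements of $\calB_0$ is a balanced weight vector.

For $n=1,\dots,d^J$, let $\calB_n$ be a largest subset of $\calB_{n-1}$ on
which $m_n$ is constant. If $b,b'\in\calB_{n-1}$ and $m_n(b)\neq m_n(b')$,
then $a=b-b'$ satisfies \eqref{eq:first}. Thus, by \eqref{eq:exc}, we have
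$\calB_n=\calB_{n-1}$ unless $\omega(n)\leq\kappa_0$. In any case,
\eqref{eq:sep} bounds the mutual distances in $\CC$ of the values of $m_n$
on $\calB_{n-1}$, from above and from below. Comparing areas, we see that
the number of these values is at most
$$\bigl(1+2\exp(43d^3h)\bigr)^2\leq\exp(90d^3h).$$

Let $E$ be the number of $n\leq d^J$ with $\omega(n)\leq\kappa_0$. By
Lemma~\ref{lem:digits}.c, $E=O((\log\log s)^{\kappa_0})$. Let $W$ be the
span of the differences of elements of $\calB_{d^J}$. Projection to a
suitable set of $\dim W$ coordinates is injective on $\calB_{d^J}$, and so
$$H^{\dim W}\geq\#\calB_{d^J}\geq\frac{H^N}{2NH}\exp(-90d^3hE).$$
Since $H\geq 2$ and $\log H\geq h/(10Ds)$, it follows that
$$\dim W\geq N-2-\log_2N-900d^3DsE .$$

\medskip
\noindent{\bf Final step.}
The space $W$ of Step~4 is spanned by weight vectors, and $m_n|_W=0$ for
all $n\leq d^J$. By \eqref{eq:half}, $\dim W\leq N/2$. Therefore
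$$N\leq 4+2\log_2N+1800d^3DsE=O\bigl(s(\log\log s)^{\kappa_0}\bigr).$$
Because $\kappa>\kappa_0$, we have $N+1\leq s(\log\log s)^\kappa$ for large
$s$. The extra $1$ accounts for the point at $\infty$.
\end{proof}

\begin{remark}
We have not tried to make $\kappa$ small. The factor $(\log\log s)^\kappa$
comes from the exceptional degrees in Step~4, each of which costs $O(s)$
dimensions. Such degrees do occur. If $x\neq y$ are preperiodic, then the
divisor of $(\phi^j(z)-x)/(\phi^j(z)-y)$ is supported on preperiodic
points in $\overline K$, and its first nonzero power sum has degree $d^j$.
To reach $O(s)$ by this method, one would need to show that most
exceptional degrees cost far fewer than $s$ dimensions. We have not been
able to prove that for general $\phi$.
\end{remark}

\begin{remark}
The proof does not apply to function fields over finite fields. We
integrate a polynomial in Lemma~\ref{lem:flat}, and the weights are
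integers which must not vanish in $K$. In that setting we obtain no
improvement on \cite{Ben1}.
\end{remark}

We end with a consequence in terms of the size of the coefficients.

\begin{example}
Let $K=\QQ$ and $\phi(z)=(b_dz^d+\dots+b_0)/b$, where $b,b_0,\dots,b_d$ are
integers of absolute value at most $Y$, and $bb_d\neq 0$. Every
non-archimedean bad prime divides $bb_d$, so $s=O(\log Y/\log\log Y)$. The
bound of \cite{Ben1} gives $O_d(\log Y)$ rational preperiodic points; this
is the form in which it is used in \cite[Lemma~3.1]{LM}. As $Y\to\infty$,
the Main Theorem gives
$$O_d\Bigl(\frac{\log Y\,(\log\log\log Y)^{\kappa}}{\log\log Y}\Bigr)
=o(\log Y).$$
\end{example}

\end{document}
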